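\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\zero}{\mathbf 0}
\newcommand{\lc}{\lambda_{\mathrm c}}
\newcommand{\tc}{t_{\mathrm c}}
\DeclareMathOperator{\Aut}{Aut}

\title{A short proof of existence and sharpness of the phase transition for the frog model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the frog model with $\mathrm{Poisson}(\lambda)$ frogs per vertex, each of which walks for time $t$ once it is activated. Angel, de la Riva, Hermon and Shi proved that this model has a phase transition in each parameter on non-amenable graphs of bounded degree and on quasi-transitive graphs of superlinear polynomial growth, and that the transition is sharp on transitive graphs. We give short proofs of these theorems. Sharpness follows from one inequality between positive and negative exponential moments of the cluster size, which we prove by induction on the number of vertices. The proof applies to every transitive jump kernel and to geometric lifespans, and so confirms two of their conjectures. Existence follows from the recurrence of planar random walks in the polynomial case, and from a supermartingale in the non-amenable case.
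\end{abstract}

\noindent{\small\textbf{Mathematics Subject Classification (2020):} 60K35, 82B43.}

\section{Introduction}

In the frog model, which goes back to Telcs and Wormald \cite{TW}, moving particles wake up the sleeping particles that they meet. When the particles are mortal the process can die out, and Alves, Machado and Popov \cite{AMP} found a phase transition on lattices and regular trees. Angel, de la Riva, Hermon and Shi \cite{ADHS} studied the mortal model as a dependent directed percolation on general graphs. They showed that the transition exists on large classes of graphs and is sharp on all transitive graphs. The purpose of this paper is to prove their three main theorems by simpler arguments.

We first define the model. Let $P$ be a transition kernel on a countably infinite set $V$ with an origin $\zero$, and let $\lambda,t>0$. A \emph{frog born at $x$} consists of a Markov chain $(X_k)_{k\ge0}$ with kernel $P$ and $X_0=x$, together with an independent $\mathrm{Poisson}(t)$ number of jumps $N$. Its \emph{trace} is $T:=\{X_0,\dots,X_N\}$, the set visited up to time $t$ by the rate-one continuous-time walk. We write $\bP_x$ for the law of one such frog. Independently at each $x\in V$, a $\mathrm{Poisson}(\lambda)$ number of independent frogs are born, and $\bP_{\lambda,t}$ denotes the resulting measure.

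Let $\cR_x$ be the union of the traces of the frogs born at $x$, and write $x\Rightarrow y$ if $y\in\cR_x$. The \emph{cluster} $\cC_x$ consists of $x$ and all vertices that can be reached from $x$ by a chain of such arrows. It is the set that is eventually activated if the process starts at $x$. We put $\cC:=\cC_{\zero}$ and $\theta(\lambda,t):=\bP_{\lambda,t}(|\cC|=\infty)$. The law of $\cC$ is stochastically increasing in both parameters, and the critical values are
\[
\lc(t):=\sup\{\lambda\ge0:\theta(\lambda,t)=0\},\qquad
\tc(\lambda):=\sup\{t\ge0:\theta(\lambda,t)=0\}.
\]

A graph $G=(V,E)$ is always infinite, connected and locally finite, and the frog model on $G$ uses simple random walk. Let $B(n)$ be the ball of radius $n$ around $\zero$. The growth of $G$ is \emph{linear} if $|B(n)|=O(n)$, \emph{superlinear} otherwise, and \emph{polynomial} if $|B(n)|=O(n^d)$ for some $d$. The graph is \emph{quasi-transitive} if $\Aut(G)$ has finitely many orbits, and \emph{non-amenable} if $|\partial F|/|F|$ is bounded away from zero over finite non-empty $F\subset V$. Its bond percolation threshold is $p_{\mathrm c}(G)$. The two existence theorems are \cite[Theorems 1.4 and 1.5]{ADHS}.

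\begin{theorem}\label{thm:existence}
Let $G$ be a graph and let $\lambda,t>0$.
\begin{enumerate}
\item We have $\lc(t)\ge1/t$ and $\tc(\lambda)\ge1/\lambda$.
\item If $G$ has bounded degree and $p_{\mathrm c}(G)<1$, then $\lc(t)<\infty$.
\item If $G$ is non-amenable and has bounded degree, then $\tc(\lambda)<\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:quasi}
Let $G$ be a quasi-transitive graph and let $\lambda,t>0$.
\begin{enumerate}
\item If the growth of $G$ is linear, then $\lc(t)=\tc(\lambda)=\infty$.
\item If the growth of $G$ is superlinear and polynomial, then $\tc(\lambda)<\infty$.
\end{enumerate}
\end{theorem}

We turn to sharpness. The kernel $P$ is \emph{transitive} if for every $x\in V$ some bijection of $V$ preserves $P$ and maps $\zero$ to $x$. Simple random walk on a directed vertex-transitive graph is an example.

\begin{theorem}\label{thm:sharp}
Let $P$ be a transitive kernel and let $\lambda,t>0$.
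\begin{enumerate}
\item If $\lambda\ge\lc(t)$, then $\displaystyle\theta(\lambda,t)\ge\frac{\lambda-\lc(t)}{(1+2t)\lambda}$.
\item If $t\ge\tc(\lambda)$, then $\displaystyle\theta(\lambda,t)\ge\frac{e^{-t}}{1+2t}\,\bigl(t-\tc(\lambda)\bigr)$.
\item If $\lambda<\lc(t)$, there are $c,C>0$ such that $\bP_{\lambda,t}(|\cC|\ge n)\le Ce^{-cn}$ for all $n\ge0$.
\item If $t<\tc(\lambda)$, the conclusion of item (3) holds as well.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.8]{ADHS}. The lower bounds $K_1(\lambda-\lc)$ on $[\lc,2\lc]$ and $K_2(t-\tc)$ on $[\tc,2\tc]$ stated there hold with $K_1=1/((2+4t)\lc)$ and $K_2=e^{-2\tc}/(1+4\tc)$. Since $P$ is an arbitrary transitive kernel, the theorem also proves \cite[Conjecture 1.9]{ADHS}. All four items come from the following inequality, in which $e^{-\infty}=0$.

\begin{theorem}\label{thm:moment}
Let $P$ be a transitive kernel, let $\lambda,t,h>0$, and put $m:=1-\bE_{\lambda,t}\bigl[e^{-h|\cC|}\bigr]$. If $0\le\lambda'\le\lambda\bigl(1-(1+2t)m\bigr)$, then
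\[
\bE_{\lambda',t}\bigl[e^{h|\cC|}\bigr]\le\frac1{1-m}.
\]
\end{theorem}

\subsection{Related works and questions}

Sharpness for Bernoulli percolation is due to Menshikov \cite{Men} and to Aizenman and Barsky \cite{AB}. The proof for frogs in \cite{ADHS} follows Duminil-Copin and Tassion \cite{DT}. It uses a Russo formula for each parameter, auxiliary critical points, a comparison of two finite-volume functionals, and a coupling with a branching process. M\"onch and Klippel \cite{MK} adapted that proof to transitive kernels satisfying $P^2(x,y)\le CP(x,y)$ for $x\ne y$. None of these ingredients is needed below.

The closest precursor of our proof is that of Vanneuville \cite{Van} for Bernoulli percolation. He showed that lowering $p$ to $p(1-m)$ has more effect than weighting configurations by $e^{-h|\cC|}$. The form of Theorem \ref{thm:moment}, and the way in which it yields items (1) and (3) of Theorem \ref{thm:sharp}, are taken from his paper. The new point is Lemma \ref{lem:site}, which deals with the dependent and unboundedly long connections made from one vertex. Its proof uses two classical devices: a telescoping sum as in Khas'minskii's lemma \cite{Kha}, and semigroup interpolation as in proofs of reverse hypercontractivity \cite{MOS}. The exchange rate between density and lifespan in Lemma \ref{lem:trade} was found in \cite[Theorem C]{MK}.

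For polynomial growth we use a homomorphism onto $\Z^2$, as do \cite{ADHS} and the work of Contreras, Martineau and Tassion \cite{CMT} on which it builds. We explore $\Z^2$ dynamically, in the manner of \cite{GM} and \cite{BS}. The recurrence of the projected walk then replaces the Gaussian heat kernel bounds, the nets and the search for good vertices in \cite{ADHS}. For non-amenable graphs, the idea of exploring the cluster with the help of the spectral radius comes from \cite{ADHS} and \cite{BNP}. Our simplification is that the order of exploration can be arbitrary.

We do not settle whether $\tc(\lambda)<\infty$ on every transitive graph of superlinear growth \cite[Conjecture 1.1]{ADHS}, although Remark \ref{rem:groups} adds some cases. We also do not revisit the existence result for heavy-tailed walks sketched in \cite[Remark 1.6]{ADHS}.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and proves the elementary parts of Theorems \ref{thm:existence} and \ref{thm:quasi}. When $G$ has bounded degree, $\Delta$ denotes its maximum degree.

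\paragraph{Restricted clusters.}
For $\Lambda,A\subseteq V$, let $\cC_\Lambda(A)$ be the set of endpoints of chains $x_0\Rightarrow\dots\Rightarrow x_k$ with $k\ge0$, $x_0\in A$, and all $x_i\in\Lambda$. It depends only on $A\cap\Lambda$ and on the frogs born in $\Lambda$. If $x\in A\cap\Lambda$, then cutting a chain after its last visit to $x$ shows that
\begin{equation}\label{eq:remove}
\cC_\Lambda(A)=\{x\}\sqcup\cC_{\Lambda\setminus\{x\}}(A\cup\cR_x).
\end{equation}
For $S\subseteq\Lambda$, the event $\{\cC_\Lambda(A)=S\}$ depends only on the frogs born in $S$. On this event no arrow leads from $S$ to $\Lambda\setminus S$, so for every $y\in V$,
\begin{equation}\label{eq:add}
\cC_\Lambda(A\cup\{y\})=S\sqcup\cC_{\Lambda\setminus S}(\{y\}).
\end{equation}

\paragraph{The subcritical phase.}
For any kernel and any $x$ we have $\sum_{y\ne x}\bP_{\lambda,t}(x\Rightarrow y)\le\lambda\bE[N]=\lambda t$. The arrows of a chain with distinct vertices are independent, so $\bE_{\lambda,t}|\cC|\le\sum_{k\ge0}(\lambda t)^k$. This is finite when $\lambda t<1$, which proves item (1) of Theorem \ref{thm:existence} for every kernel.

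\paragraph{Changing the origin.}
On a graph, $\bP_{\lambda,t}(\zero\Rightarrow x)>0$ for all $x$. By the Harris--FKG inequality, $\theta(\lambda,t)\ge\bP_{\lambda,t}(\zero\Rightarrow x)\,\bP_{\lambda,t}(|\cC_x|=\infty)$. To prove that $\theta(\lambda,t)>0$, it is therefore enough to show that some vertex has an infinite cluster with positive probability.

\paragraph{Finiteness of $\lc(t)$.}
Here we keep the argument of \cite{ADHS}. Call an edge open if each of its endpoints has a frog whose first jump crosses it. By Poisson thinning the edges are independent, and each is open with probability at least $(1-e^{-\lambda(1-e^{-t})/\Delta})^2$. For large $\lambda$ this exceeds $p_{\mathrm c}(G)$, and item (2) of Theorem \ref{thm:existence} follows.

\paragraph{The linear growth case.}
Reversibility gives $\sum_xP^k(x,y)\le\sum_x\deg(x)P^k(x,y)=\deg(y)$. Hence the expected number of frogs, activated or not, that visit a given vertex is at most $\lambda\Delta(1+t)$. Let $E_n$ be the event that no frog visits the sphere of radius $n\ge1$ around $\zero$. Under linear growth, infinitely many spheres have size at most some constant $M$, and for these $\bP_{\lambda,t}(E_n)\ge e^{-\lambda\Delta(1+t)M}$. So with positive probability infinitely many $E_n$ occur. The frogs born in a finite set visit only finitely many spheres, so this is a tail event and has probability one. Since $\cC\subseteq B(n)$ on $E_n$, item (1) of Theorem \ref{thm:quasi} follows.

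\paragraph{Trading density for lifespan.}
The next comparison is proved in \cite{MK} for connection and survival probabilities. We need it for the whole cluster.

\begin{lemma}\label{lem:trade}
Let $0<t<t'$ and $\lambda'=\lambda(1-e^{-t})/(1-e^{-t'})$. For any kernel, the law of $\cC$ under $\bP_{\lambda,t}$ is stochastically dominated by its law under $\bP_{\lambda',t'}$.
\end{lemma}

\begin{proof}
Frogs with $N=0$ do not affect $\cC$, so we discard them. In both models a Poisson number of frogs with mean $\lambda(1-e^{-t})$ remains at each vertex. Their numbers of jumps are $\mathrm{Poisson}(t)$ and $\mathrm{Poisson}(t')$ respectively, conditioned to be positive. The likelihood ratio of the second law to the first is proportional to $(t'/t)^n$, which increases in $n$, so the second law dominates the first. We can thus couple the frogs in pairs so that each trace in the first model is contained in its partner.
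\end{proof}

\section{Sharpness of the Phase Transition}\label{sec:sharp}

We prove Theorem \ref{thm:moment} by removing one vertex at a time, and then read off the two phases. The only estimate concerns the frogs born at a single vertex. There, the effect of each step of a frog is weighted by the part of the trajectory that comes \emph{after} it. This part is never stochastically longer than a fresh trajectory, however far the frog has already walked. This is why no information about $P$ is needed.

\subsection{The Moment Inequality}

Fix $t>0$ and $s\in(0,1]$, and set
\begin{equation}\label{eq:kappa}
\kappa:=\frac{\bE[s^{-N}]}{s\,\bE[s^{N}]}=\frac1s\,e^{t(1/s-s)}.
\end{equation}
Call a function $g:2^V\to(0,\infty)$ \emph{$s$-regular} if $g(A)$ depends only on the intersection of $A$ with a fixed finite set, and
\[
s\,g(A)\le g(A\cup\{y\})\le g(A)\qquad\text{for all }A\subseteq V,\ y\in V.
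\]
Given a vertex $x$, define
\[
Q_ug(A):=\bE_{u,t}\bigl[g(A\cup\cR_x)\bigr],\qquad \cL g(A):=\bE_x\bigl[g(A\cup T)\bigr]-g(A).
\]
The operator $Q_u$ adds a $\mathrm{Poisson}(u)$ number of independent traces to $A$. Hence $Q_u=e^{u\cL}$ on the finite-dimensional space of functions of the intersection of $A$ with a given finite set. Also, $Q_u$ preserves $s$-regularity.

\begin{lemma}\label{lem:site}
If $g$ is $s$-regular, then $Q_{\lambda/\kappa}(1/g)\le1/Q_\lambda g$ for every $\lambda>0$.
\end{lemma}

\begin{proof}
We first treat a single frog, and show that every $s$-regular $g$ satisfies
\begin{equation}\label{eq:generator}
\cL(1/g)\le-\kappa\,\frac{\cL g}{g^2}.
\end{equation}
Fix $A$. For $k\ge0$ let
\[
r_k:=\frac{g(A\cup\{X_0,\dots,X_k\})}{g(A\cup\{X_0,\dots,X_{k-1}\})}\in[s,1],
\qquad\text{and let}\qquad
r:=\prod_{k=0}^Nr_k=\frac{g(A\cup T)}{g(A)}.
\]
Then \eqref{eq:generator} says that $\bE_x[1/r-1]\le\kappa\,\bE_x[1-r]$. By telescoping,
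\begin{align*}
1-r&=\sum_{k=0}^N(1-r_k)\prod_{j=k+1}^Nr_j\ \ge\ \sum_{k=0}^N(1-r_k)\,s^{N-k},\\
\frac1r-1&=\sum_{k=0}^N\frac{1-r_k}{r_k}\prod_{j=k+1}^N\frac1{r_j}\ \le\ \frac1s\sum_{k=0}^N(1-r_k)\,s^{-(N-k)}.
\end{align*}
The sequence $(r_k)$ is independent of $N$. Moreover, given $N\ge k$, the variable $N-k$ is stochastically dominated by $N$, because after the $k$-th jump the clock starts afresh with at most time $t$ left. Writing $D:=\sum_{k\ge0}\bP(N\ge k)\,\bE_x[1-r_k]$, we get
\[
\bE_x[1-r]\ge\bE[s^N]\,D\qquad\text{and}\qquad\bE_x[1/r-1]\le s^{-1}\bE[s^{-N}]\,D,
\]
which proves \eqref{eq:generator}.

Now apply \eqref{eq:generator} to the $s$-regular functions $g_u:=Q_ug$. For $0\le u\le\lambda$,
\[
\frac{d}{du}\,Q_{(\lambda-u)/\kappa}(1/g_u)
=Q_{(\lambda-u)/\kappa}\Bigl(-\frac1\kappa\,\cL(1/g_u)-\frac{\cL g_u}{g_u^2}\Bigr)\ge0.
\]
Comparing $u=0$ with $u=\lambda$ gives the lemma.
\end{proof}

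\begin{proof}[Proof of Theorem \ref{thm:moment}]
Take $s:=1-m=\bE_{\lambda,t}[e^{-h|\cC|}]$, which is positive because $\cC=\{\zero\}$ with positive probability. For finite $\Lambda$ and $A\subseteq V$, define
\[
a_\Lambda(A):=\bE_{\lambda,t}\bigl[e^{-h|\cC_\Lambda(A)|}\bigr],\qquad
b_\Lambda(A):=\bE_{\lambda/\kappa,t}\bigl[e^{h|\cC_\Lambda(A)|}\bigr].
\]
The function $a_\Lambda$ is $s$-regular. Indeed, it is decreasing and depends only on $A\cap\Lambda$. By \eqref{eq:add} and the independence of the frogs born in $S$ and in $\Lambda\setminus S$,
\[
a_\Lambda(A\cup\{y\})=\sum_{S\subseteq\Lambda}\bP_{\lambda,t}\bigl(\cC_\Lambda(A)=S\bigr)\,e^{-h|S|}\,a_{\Lambda\setminus S}(\{y\})\ge s\,a_\Lambda(A).
\]
The last step uses that $\cC_{\Lambda\setminus S}(\{y\})\subseteq\cC_y$, and that $|\cC_y|$ has the law of $|\cC|$ by transitivity.

We show by induction on $|\Lambda|$ that $b_\Lambda\le1/a_\Lambda$. If $A\cap\Lambda=\varnothing$, both sides equal one at $A$. Otherwise pick $x\in A\cap\Lambda$ and let $\Lambda':=\Lambda\setminus\{x\}$. Using in turn \eqref{eq:remove}, the induction hypothesis, Lemma \ref{lem:site} and \eqref{eq:remove} again,
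\[
b_\Lambda(A)=e^h\,Q_{\lambda/\kappa}b_{\Lambda'}(A)
\le e^h\,Q_{\lambda/\kappa}(1/a_{\Lambda'})(A)
\le\frac{e^h}{Q_\lambda a_{\Lambda'}(A)}=\frac1{a_\Lambda(A)}.
\]
In particular $b_\Lambda(\{\zero\})\le1/s$. Letting $\Lambda\uparrow V$, monotone convergence gives $\bE_{\lambda/\kappa,t}[e^{h|\cC|}]\le1/s$. Finally, $\lambda'\le\lambda/\kappa$, because
\[
1/\kappa\ge s\bigl(1-t(1/s-s)\bigr)=s-t(1-s^2)\ge1-(1+2t)m.\qedhere
\]
\end{proof}

\subsection{Supercritical Phase}

\begin{proof}[Proof of items (1) and (2) of Theorem \ref{thm:sharp}]
Theorem \ref{thm:moment} implies that $\lc(t)\ge\lambda(1-(1+2t)m)$ for every $h>0$. As $h\downarrow0$ we have $m\to\theta(\lambda,t)$. Therefore
\begin{equation}\label{eq:meanfield}
(1+2t)\,\theta(\lambda,t)\ge1-\lc(t)/\lambda,
\end{equation}
which is item (1).

For item (2), write $\tc=\tc(\lambda)$ and assume $t>\tc$. If $\tc<t_0<t$, then $\theta(\lambda,t_0)>0$, so Lemma \ref{lem:trade} gives $\lc(t)\le\lambda(1-e^{-t_0})/(1-e^{-t})$. Letting $t_0\downarrow\tc$, we obtain
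\[
1-\frac{\lc(t)}\lambda\ge\frac{e^{-\tc}-e^{-t}}{1-e^{-t}}\ge e^{-t}(t-\tc),
\]
and we conclude by \eqref{eq:meanfield}.
\end{proof}

\subsection{Subcritical Phase}

\begin{proof}[Proof of items (3) and (4) of Theorem \ref{thm:sharp}]
Let $\lambda<\lambda_1<\lc(t)$. Since $\theta(\lambda_1,t)=0$, the quantity $m=1-\bE_{\lambda_1,t}[e^{-h|\cC|}]$ tends to zero with $h$. Choose $h>0$ such that $\lambda\le\lambda_1(1-(1+2t)m)$. Theorem \ref{thm:moment} and Markov's inequality give $\bP_{\lambda,t}(|\cC|\ge n)\le e^{-hn}/(1-m)$, which is item (3).

For item (4), let $t<t'<\tc(\lambda)$ and take $\lambda'$ as in Lemma \ref{lem:trade}. Since $\theta(\lambda,t')=0$, we have $\lambda'<\lambda\le\lc(t')$. By item (3), $|\cC|$ has an exponential tail at $(\lambda',t')$, and by the lemma it has one at $(\lambda,t)$.
\end{proof}

\begin{remark}\label{rem:geometric}
Sharpness for geometric lifespans is also conjectured in \cite{ADHS}, and the same proof gives it. Suppose that $\bP(N\ge k)=q^k$ with $q\in(0,1)$. Given $N\ge k$, the variable $N-k$ has the law of $N$. So Lemma \ref{lem:site} holds for $s>q$, with
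\[
\frac1\kappa=\frac{s\,\bE[s^N]}{\bE[s^{-N}]}=\frac{s-q}{1-qs}\ge1-\frac{2(1-s)}{1-q}.
\]
Theorem \ref{thm:moment} follows with $2/(1-q)$ in place of $1+2t$; it is vacuous when $s\le q$. Lemma \ref{lem:trade} holds for $q<q'$ with $\lambda'=\lambda q/q'$. Hence $|\cC|$ has an exponential tail if $\lambda<\lc(q)$ or $q<q_{\mathrm c}(\lambda)$, and the survival probability is at least $\frac{1-q}2\max\{1-\lc(q)/\lambda,\ 1-q_{\mathrm c}(\lambda)/q\}$.
\end{remark}

\section{Existence of the Phase Transition}\label{sec:existence}

It remains to prove that $\tc(\lambda)<\infty$ for the two classes of graphs. The two subsections are independent of each other and of Section \ref{sec:sharp}.

\subsection{Quasi-Transitive Graphs of Superlinear Polynomial Growth}

Let $G$ be such a graph, with graph distance $d_G$. We project the walk to $\Z^2$, where it is recurrent, so that a single long-lived frog can activate many vertices in every neighbouring cell. We use the following standard results.
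\begin{itemize}
\item[(a)] In the topology of pointwise convergence, $\Aut(G)$ has a compact open normal subgroup $U$ such that $\Aut(G)/U$ is finitely generated, virtually nilpotent and quasi-isometric to $G$. This is the structure theorem of Gromov, Trofimov and Losert \cite{Gro,Tro,Los}.
\item[(b)] A finitely generated nilpotent group that is not virtually cyclic has a homomorphism onto $\Z^2$ (see, for instance, \cite{CMT}).
\item[(c)] The Varopoulos--Carne bound \cite[Theorem 13.4]{LP}: $P^n(x,y)\le2\sqrt\Delta\,e^{-d_G(x,y)^2/(2n)}$.
\item[(d)] A random walk on $\Z^2$ whose steps have mean zero and finite variance is recurrent \cite{CF}.
\end{itemize}

Let $\Gamma\le\Aut(G)$ be the preimage of a nilpotent subgroup of finite index in $\Aut(G)/U$. Then $\Gamma$ has finitely many orbits on $V$. The growth is superlinear, so (b) gives a surjective homomorphism $\varphi:\Gamma\to\Z^2$ that factors through $\Gamma/U$. The stabilizer of $\zero$ is compact, so its image in $\Z^2$ is finite and hence trivial. On the orbit $O:=\Gamma\zero$ we may therefore define $\psi(\gamma\zero):=\varphi(\gamma)$. The map $\psi:O\to\Z^2$ is onto, and $\psi(\gamma x)=\varphi(\gamma)+\psi(x)$.

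\begin{lemma}\label{lem:recurrent}
Let $X_0\in O$, and let $0=\tau_0<\tau_1<\cdots$ be the times at which simple random walk $(X_k)$ is in $O$. Almost surely, $Z_n:=\psi(X_{\tau_n})$ visits every point of $\Z^2$.
\end{lemma}

\begin{proof}
By $\Gamma$-invariance, the pairs $(\tau_{n+1}-\tau_n,Z_{n+1}-Z_n)$ are i.i.d., with a law that does not depend on $X_0$. The walk $Z$ is irreducible because $G$ is connected and $\psi$ is onto.

Every vertex lies within some fixed distance $R$ of $O$, and degrees are bounded, so $\tau_1$ has an exponential tail. Two points of $O$ at distance $k$ are joined by $k$ hops within $O$, each of length at most $2R+1$. Each hop changes $\psi$ by at most $\max\{|\psi(y)|:y\in O\cap B(2R+1)\}$. Thus $\psi$ is Lipschitz, and the steps of $Z$ have finite variance.

By (c) and polynomial growth, $\sum_n\bP(d_G(X_0,X_n)\ge\varepsilon n)<\infty$ for every $\varepsilon>0$. So $d_G(X_0,X_n)/n\to0$ almost surely. Since $\tau_n/n\to\bE[\tau_1]<\infty$, we get $Z_n/n\to0$. By the law of large numbers the steps of $Z$ have mean zero, and (d) applies.
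\end{proof}

\begin{proof}[Proof of item (2) of Theorem \ref{thm:quasi}]
Choose an integer $\ell$ so large that $p:=1-e^{-\lambda\ell^2/2}$ exceeds the site percolation threshold of $\Z^2$. For $z\in\Z^2$ define the disjoint cells
\[
O_z:=\psi^{-1}\bigl(\ell z+\{0,\dots,\ell-1\}^2\bigr).
\]
Call a frog born at $x\in O_z$ \emph{good} if, for each of the four neighbours $z'$ of $z$, the image under $\psi$ of $T\cap O_{z'}$ is the whole box $\ell z'+\{0,\dots,\ell-1\}^2$. A good frog visits at least $\ell^2$ vertices of each neighbouring cell. The probability of being good depends on $x$ only through $\psi(x)-\ell z$, which takes finitely many values. By Lemma \ref{lem:recurrent}, we can fix $t$ so that this probability is at least $1/2$ for all $x\in O$. Any given set of $\ell^2$ vertices in a cell then contains the birthplace of a good frog with probability at least $p$.

We now explore $\Z^2$. Assign to the site $(0,0)$ any set $A_{(0,0)}$ of $\ell^2$ vertices of its cell. At each step, pick an untested site $z$ that has been assigned a set $A_z\subseteq O_z$, and test it: $z$ is open if a good frog is born in $A_z$. If $z$ is open, take one such frog. To each neighbour $z'$ that has no set yet, assign a set $A_{z'}$ of $\ell^2$ vertices of $O_{z'}$ visited by this frog.

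The test at $z$ examines only frogs born in $O_z$, and these have not been examined before. It therefore succeeds with conditional probability at least $p$. So the set of open sites stochastically dominates the cluster of the origin in site percolation with parameter $p$, and it is infinite with positive probability. All the sets $A_z$ lie in $\bigcup_{x\in A_{(0,0)}}\cC_x$. Hence some vertex has an infinite cluster with positive probability, and $\theta(\lambda,t)>0$.
\end{proof}

\begin{remark}\label{rem:groups}
The growth assumption was used only to construct $\psi$ and to prove Lemma \ref{lem:recurrent}. Both are immediate on a Cayley graph of a group with a homomorphism onto $\Z^2$, where $Z$ has bounded symmetric steps. So $\tc(\lambda)<\infty$ on all these graphs. They include amenable graphs of exponential growth, such as those of $\Z\wr\Z$, and graphs of intermediate growth, such as those of the product of Grigorchuk's group with $\Z^2$.
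\end{remark}

\subsection{Non-Amenable Graphs}

As in \cite[Section 4.2]{ADHS}, we work with a general reversible kernel.

\begin{proposition}\label{prop:nonamenable}
Let $P$ be reversible with respect to a measure $\pi$ such that $\pi(x)\le\cK\pi(y)$ for all $x,y$. Suppose that its norm $\rho$ on $\ell^2(\pi)$ is less than one. Then
\[
\tc(\lambda)\le\frac1{1-\rho}\Bigl(\cK+\frac2{1-e^{-\lambda}}\Bigr).
\]
\end{proposition}

For a non-amenable graph of bounded degree we may take $\pi=\deg$ and $\cK=\Delta$, and $\rho<1$ by Kesten's criterion \cite[Theorem 6.7]{LP}. So the proposition implies item (3) of Theorem \ref{thm:existence}.

\begin{proof}
Let $t$ be at least the stated bound. The Green operator $\mathbf G:=\sum_{k\ge0}P^k$ has norm at most $1/(1-\rho)$ on $\ell^2(\pi)$. Testing it against indicator functions gives
\[
\mathbf G(y,y)\le\frac1{1-\rho},\qquad\sum_{x\in S}\mathbf G(x,S)\le\frac{\cK|S|}{1-\rho}\quad\text{for finite }S.
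\]
By the strong Markov property, the expected number of $k\le N$ with $X_k=y$ is at most $\bP_x(y\in T)\,\mathbf G(y,y)$. Summing over $y\notin S$ yields $\bE_x|T\setminus S|\ge(1-\rho)\bigl(t-\mathbf G(x,S)\bigr)$. By the choice of $t$, every finite $S$ thus satisfies
\begin{equation}\label{eq:expand}
(1-e^{-\lambda})\sum_{x\in S}\bE_x|T\setminus S|\ge(1-e^{-\lambda})\bigl((1-\rho)t-\cK\bigr)|S|\ge2|S|.
\end{equation}

Keep only the first frog, if any, at each vertex; this can only shrink the cluster. Explore the resulting cluster as follows. Let $W_k$ be the set of vertices reached before step $k$, with $W_1=\{\zero\}$. At step $k$, pick by any fixed rule an unrevealed vertex $x_k\in W_k$ and reveal its frog. Let $\nu\le\infty$ be the number of steps, let $(\cF_k)$ be the filtration of the exploration, and for $k\le\nu$ put
\[
\xi_k:=|W_{k+1}\setminus W_k|,\qquad
\mu_k:=\bE[\xi_k\mid\cF_{k-1}]=(1-e^{-\lambda})\,\bE_{x_k}|T\setminus W_k|.
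\]
Let $\alpha:=1/\bE[N^2]$. Since $\xi_k$ is at most the number of jumps of the frog, and $e^{-y}\le1-y+y^2/2$ for $y\ge0$, we have $\bE[e^{-\alpha\xi_k}\mid\cF_{k-1}]\le e^{-\alpha(\mu_k-1/2)}$. Therefore
\[
Y_n:=\exp\Bigl(\alpha\sum_{k\le n\wedge\nu}\bigl(\mu_k-\xi_k-\tfrac12\bigr)\Bigr)
\]
is a nonnegative supermartingale with $Y_0=1$.

On the event $\{\nu<\infty\}$, the set $S=\{x_1,\dots,x_\nu\}$ contains every $W_k$. As \eqref{eq:expand} holds for all finite sets, we get $\sum_{k\le\nu}\mu_k\ge2\nu$, whereas $\sum_{k\le\nu}\xi_k=\nu-1$. So $Y_\nu\ge e^\alpha$ on this event. Fatou's lemma gives $\bP(\nu<\infty)\le e^{-\alpha}<1$, and hence $\theta(\lambda,t)>0$.
\end{proof}

\end{document}
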